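# The Growth Constant of Simple Perfect Squared Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the number of simple perfect squared rectangles of order $n$. Tutte conjectured in 1963 that $p_n$ has order $4^nn^{-5/2}$, and Nie recently showed that it is exponentially smaller. We prove that there is a computable constant $\gamma$, with $\sqrt2\le\gamma<4$, such that $\gamma^n\exp(-O(\sqrt n\log n))\le p_n\le\gamma^nn^{O(1)}$. Moreover, although perfectness is a global arithmetic condition, $\gamma$ is determined by local obstructions. If one forbids only those equalities between squares that are forced by at most $k$ edges of the associated electrical network, then the growth rate is $\gamma+O(k^{-1/2}\log k)$. The proofs join networks by paths with random spokes and split them by planar separators.

## 1. Introduction

A *squared rectangle* of *order* $n$ is a rectangle tiled by $n$ squares. It is *perfect* if the squares have distinct sizes. It is *simple* if no proper subset of two or more squares forms a rectangle. This paper concerns Tutte's problem [8, §9] of estimating the number $p_n$ of simple perfect squared rectangles of order $n$, counted up to similarity.

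Simple squared rectangles are described by *c-nets*. A c-net is a 3-connected plane graph with a directed *root* edge, whose ends $A$ and $B$ are the *poles*. For a function $g$ on the vertices of a graph, let $\Delta g(x)=\sum_{y\sim x}(g(x)-g(y))$. The function is *harmonic* at $x$ if $\Delta g(x)=0$. The *height function* $h$ of a c-net has $h(A)=1$ and $h(B)=0$, and is harmonic elsewhere. Each nonroot edge $xy$ stands for a square of side $|h(x)-h(y)|$.

For an edge $e$ directed from $x$ to $y$, let $\partial e=1_x-1_y$. A *pair charge* is a function $\partial e\pm\partial f$, where $e$ and $f$ are distinct edges. Suppose that $\Delta g$ is a pair charge and $g(A)=g(B)$. We then call the set of edges on which $g$ is not constant a *patch*. A patch forces $h$ to have the same absolute drop along $e$ and $f$; see (1) below. A c-net is *$k$-perfect* if it has no patch with at most $k$ edges.

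We prove that there is a constant $\gamma\ge\sqrt2$ with the following properties.

- **R1.** For all large $n$, $\ \gamma^n\exp(-O(\sqrt n\log n))\le p_n\le\gamma^nn^{O(1)}$. In particular, $p_n^{1/n}\to\gamma$.
- **R2.** The number of $k$-perfect c-nets with $n>k$ edges is at most $\gamma^n\exp(O(nk^{-1/2}\log k))$.
- **R3.** An algorithm computes $\gamma$ to any prescribed precision.

The correspondence between squared rectangles and networks is due to Brooks, Smith, Stone, and Tutte [2]. Tutte [8] counted c-nets and conjectured that $p_n\sim4^nn^{-5/2}/(243\sqrt\pi)$, which would mean that almost every c-net gives a simple perfect rectangle. Nie [6] disproved the conjecture. He found *imperfect patches*, which are disk maps with two edges that carry equal currents under all boundary potentials. Using the submap density theorem of Bender, Gao, and Richmond [1], he deduced that $p_n=O(\rho^n)$ for some $\rho<4$. Thus $\gamma<4$. We know of no published proof that $p_n^{1/n}$ converges.

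Nie's argument uses one imperfect patch, and he asked whether using all of them gives a stronger estimate. By R1, the base $\rho$ can be lowered to any number above $\gamma$ and to no number below it. An imperfect patch whose interior avoids the root contains a patch in our sense, though ours need not lie in small disks. By R2, small patches account for the entire exponential loss from Tutte's formula.

Section 2 gives the tools for ruling out coincidences between squares. Section 3 joins networks and proves the upper bound in R1. Section 4 splits networks and proves the remaining results. Section 5 lists what is left open.

## 2. Avoiding coincidences

Graphs are simple unless stated otherwise, logarithms are natural, and implied constants are absolute. Let $\langle q,g\rangle=\sum_xq(x)g(x)$. A *charge* on a connected graph is a function $q$ whose values sum to zero. Its *potential* $g_q$ is the solution of $\Delta g=q$, which is unique up to an additive constant. In a c-net, the symmetry of $\Delta$ gives

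$$\langle q,h\rangle=\langle g_q,\Delta h\rangle=\Delta h(A)\,\bigl(g_q(A)-g_q(B)\bigr),\qquad \Delta h(A)>0.\tag{1}$$

**Fact 1** (see [2], [6, §3], and [10]).

1. *A simple squared rectangle of order $n\ge3$, placed with a horizontal base and unit height, has a c-net with $n+1$ edges. The vertices are the maximal horizontal segments, the poles are the top and the bottom, the nonroot edges are the squares, and $h$ is the height. The c-net determines the rectangle.*
2. *Every c-net with injective $h$ arises in this way from a squared rectangle, which need not be simple.*
3. *A similarity class of squared rectangles has at most eight c-nets. A 3-connected planar graph with $n$ edges underlies at most $4n$ c-nets.*

In the c-net of a simple perfect squared rectangle, the root is the only edge along which $h$ drops by one. Hence $\langle q,h\rangle\ne0$ for every pair charge $q$. By (1), this c-net is $k$-perfect for every $k$.

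A *fan charge* at a vertex $x$ of a plane graph is $\sum_{y\in Y}(1_x-1_y)$, where $Y$ is a nonempty proper set of cyclically consecutive neighbors of $x$.

**Lemma 2.1.** *Suppose that the height function $h$ of a c-net is injective, and that $\langle q,h\rangle\neq0$ for every fan charge $q$ at a vertex other than a pole. Then its squared rectangle is simple.*

*Proof.* No four squares meet at a point. Otherwise, consider the horizontal segment through that point. The squares along it to the left of the point would give a fan charge with $\langle q,h\rangle=0$.

Let $Q$ be a rectangle formed by at least two squares, with top and bottom on the segments $u$ and $v$. Since there are no parallel edges, some horizontal segment meets the interior of $Q$. No such segment leaves $Q$, for four squares would meet where it did. Thus $\{u,v\}$ separates these segments from all remaining vertices. By 3-connectivity there are no remaining vertices, so $\{u,v\}=\{A,B\}$. A square outside $Q$ would now be parallel to the root. Hence $Q$ is the whole rectangle. ∎

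Let $H$ be a 3-connected plane graph. Let $T=\{t_0,t_1,t_2\}$ consist of three vertices on a common face, called *terminals*. A function is *$T$-harmonic* if it is harmonic outside $T$. A charge $q$ is *visible* if $\langle q,\varphi\rangle\ne0$ for some $T$-harmonic $\varphi$.

**Fact 2** (see [9]). *Place the terminals at the corners of a triangle, and every other vertex at the average of its neighbors. Joining adjacent vertices by segments gives a plane drawing of $H$ in the triangle, with the given embedding or its mirror image.*

This is Tutte's theorem applied after the missing edges between terminals are added in their common face.

**Lemma 2.2.** *The following charges are visible:*

1. *$1_x-1_y$, for $x\ne y$;*
2. *$\sum_{y\in Y}(1_x-1_y)$, for $x\in T$ and any nonempty set $Y$ of neighbors of $x$;*
3. *every fan charge at a vertex outside $T$.*

*Proof.* The coordinates of the drawing in Fact 2 are $T$-harmonic. Statement 1 holds because distinct vertices have distinct positions. Statement 2 holds because the edge vectors at a corner lie in a cone of angle less than $\pi$.

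At a vertex outside $T$, the edge vectors have distinct directions and sum to zero. If a fan summed to zero, so would the complementary fan. Each would span an angle of at least $\pi$, leaving no room for the two positive angles between them. This proves Statement 3. ∎

A *run* of length $\ell$ consists of a path $r_0r_1\cdots r_{\ell+1}$ and two further vertices $u,v$, called *hubs*. Each $r_i$ with $1\le i\le\ell$ has degree three. Its third edge, or *spoke*, goes to $u$ if $s_i=1$ and to $v$ if $s_i=0$. The bits $s_i$ are independent and uniform. If a function vanishes at both hubs and is harmonic at $r_i$, then its values $c_j$ on the path satisfy

$$c_{i-1}+c_{i+1}=3c_i,\tag{2}$$

whatever the bits are.

**Lemma 2.3.** *If $c_1,\dots,c_\ell$ are not all zero and satisfy (2) for $1<i<\ell$, then $\Pr[\sum_is_ic_i=t]\le2^{-(\ell-1)/2}$ for every real $t$.*

*Proof.* Let $j$ minimize $|c_j|$. By symmetry, assume $\ell-j\ge(\ell-1)/2$, and ignore the trivial case $\ell=1$. Two consecutive terms cannot vanish, so $c_{j+1}\neq0$. By (2) and induction, $|c_{i+1}|\ge2|c_i|$ for $j<i<\ell$. Hence $c_{j+1},\dots,c_\ell$ have distinct subset sums. Now condition on $s_1,\dots,s_j$. ∎

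The next lemma handles hubs whose potentials are not prescribed. Its last step is the decoupling argument for quadratic forms used by Costello, Tao, and Vu [3].

**Lemma 2.4.** *Suppose that a graph contains a run of length $\ell$ and is connected for every choice of the bits. Let $q,q'$ be fixed charges that vanish at $r_1,\dots,r_\ell$. Then*

$$\Pr\bigl[\langle q',g_q\rangle=0,\ \ g_q(u)\ne g_q(v),\ \ g_{q'}(u)\ne g_{q'}(v)\bigr]\le2^{1-\ell/8}.$$

*Proof.* We may assume $\ell\ge8$. Delete the rows and columns of $u,v$ from the matrix of $\Delta$, and let $\Gamma$ be the inverse of what remains. It does not depend on the bits. In products with $\Gamma$, vectors are restricted to the remaining vertices. Let $b$ be the indicator vector of the neighbors of $u$, and set

$$D=\deg u-b^{\top}\Gamma b,\qquad \alpha=q(u)+b^\top\Gamma q,\qquad\alpha'=q'(u)+b^\top\Gamma q',\qquad\kappa=q'^{\top}\Gamma q.$$

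Here $D>0$, because it is a Schur complement in the positive definite matrix obtained by deleting only $v$. Solving $\Delta g=q$ and $\Delta g=q'$ with $g(v)=0$ gives

$$g_q(u)=\alpha/D,\qquad g_{q'}(u)=\alpha'/D,\qquad\langle q',g_q\rangle=\kappa+\alpha\alpha'/D.$$

If the constant $\kappa$ is zero, the event is empty. So assume $\kappa\ne0$. It suffices to bound the probability $p$ that the quadratic polynomial $P(s)=\kappa D+\alpha\alpha'$ vanishes.

Let $\mathcal S$ be the two-dimensional space of sequences $c_0,\dots,c_{\ell+1}$ satisfying (2) for $1\le i\le\ell$. The sequences $a_i=(\Gamma q)(r_i)$ and $a_i'=(\Gamma q')(r_i)$ belong to $\mathcal S$. The entries $\Gamma(r_i,r_j)$ satisfy (2) in each variable away from the diagonal. Hence there is a $K\in\mathcal S\otimes\mathcal S$ with $\Gamma(r_i,r_j)=K(i,j)$ whenever $0\le i\le j$ and $j\ge1$. On the diagonal, the definition of $\Gamma$ gives

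$$1=3K(i,i)-K(i-1,i)-K(i,i+1)=K(i+1,i)-K(i,i+1).$$

Thus $K$ is not symmetric. For $i<j$, the coefficient of $s_is_j$ in $P$ is

$$C(i,j)=-2\kappa K(i,j)+a_ia_j'+a_i'a_j.$$

This formula defines an element $C$ of $\mathcal S\otimes\mathcal S$ that is not symmetric, and so is nonzero.

Let $L=\{1,\dots,\lfloor\ell/2\rfloor\}$ and $R=\{1,\dots,\ell\}\setminus L$. Let $s_L'$ be an independent copy of $s_L$. By the Cauchy–Schwarz inequality,

$$p^2\le\Pr[P(s_L,s_R)-P(s_L',s_R)=0].$$

The difference is affine in $s_R$, with coefficients $c_j=\sum_{i\in L}(s_i-s_i')C(i,j)$. This formula defines a sequence $c\in\mathcal S$.

Choose $j_0$ with $C(\cdot,j_0)\ne0$. A nonzero member of $\mathcal S$ cannot vanish throughout $L$ or throughout $R$. By Lemma 2.3, $c_{j_0}=0$ with probability at most $2^{-(|L|-1)/2}$. If $c_{j_0}\ne0$, the same lemma shows that the difference vanishes with conditional probability at most $2^{-(|R|-1)/2}$. Therefore $p^2\le2^{(7-\ell)/4}$. ∎

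## 3. Joining networks

A *block* is a 3-connected planar graph in which terminals can be chosen so that every pair charge is visible. Equivalently, no two edges of the drawing in Fact 2 are translates of each other. For example, $K_4$ is a block.

Let $\beta_n$ be the number of isomorphism classes of blocks with $n$ edges. The c-net of a simple perfect squared rectangle is a block, since we may take both poles as terminals. By Fact 1,

$$p_n\le4(n+1)\beta_{n+1}.\tag{3}$$

Let $H_1,\dots,H_k$ be blocks, where $0\le k\le3$, and let $m\ge16$. Their *chain* is built as follows.

1. Take poles $A,B$ joined by the root. Take disjoint paths $R_0,\dots,R_k$, called *rims*, each with at least $m$ vertices.
2. For each $H_j$, identify $t_0$ with $B$. Join $t_1$ to the last vertex of $R_{j-1}$, and join $t_2$ to the first vertex of $R_j$. Join both $t_1$ and $t_2$ to $A$.
3. Join the first vertex of $R_0$ and the last vertex of $R_k$ to both poles. These two vertices are the *tips*.
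4. Join every other rim vertex to one pole, chosen independently and uniformly.

If the blocks have $n$ edges in all and the rims have $M$ vertices in all, then the number of nonroot edges is

$$N=n+2M+3k+1.\tag{4}$$

**Lemma 3.1.**

1. *The chain is a c-net.*
2. *Each $H_j$ is determined by the chain and the three terminals of $H_j$.*
3. *With probability $1-O(N^22^{-m/10})$, the chain is the c-net of a simple perfect squared rectangle of order $N$.*

*Proof.* *Statement 1.* Draw the rims along a line, with $A$ above and $B$ below, and draw each block in the triangle of its terminals. This gives a plane graph. Now delete two vertices.

- If both are poles, the rest is connected, since each $H_j-B$ is connected.
- If neither is a pole, every remaining rim vertex is adjacent to a pole. What remains of each block is connected and contains $B$.
- If exactly one is a pole, what remains of each block is connected to the other pole. Every remaining rim vertex reaches a block or a tip by walking away from the second deleted vertex.

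Thus the chain is 3-connected.

*Statement 2.* Delete the terminals of $H_j$. The other vertices of $H_j$ are exactly those outside the component of $A$, and $H_j$ is an induced subgraph.

*Statement 3.* By the maximum principle, $0<h<1$ away from the poles. By Fact 1 and Lemma 2.1, it suffices that $\langle q,h\rangle\ne0$ for the following $O(N^2)$ *test charges*:

- the pair charges of nonroot edges;
- the charges $1_x-1_y$ of distinct nonpoles;
- the fan charges at nonpoles.

A spoke is named by its rim vertex, so the restriction of a test charge to the nonpoles does not depend on the bits. Replacing a fan by its complement only changes the sign of $\langle q,h\rangle$. We may therefore take a fan at a rim vertex to be a single edge, and a fan at $t_1$ or $t_2$ to omit the edge to $A$.

Call a charge *inner* if it is a visible charge of one block. Call it *outer* if it is $\pm\partial e$ for a nonroot edge $e$ in no block, or $\pm(1_y-1_B)$ for a rim vertex $y$. By Lemma 2.2 and the definition of a block, each test charge is a sum of one or two inner or outer charges, with no two inner summands from the same block.

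Fix a test charge $q$. Let $g$ vanish at the poles and satisfy $\Delta g=q$ elsewhere. Then $g$ does not depend on the bits, and

$$\langle q,h\rangle=q(A)+\sum_{x\sim A}g(x).\tag{5}$$

The summands of $q$ involve at most four rim vertices. In each rim, choose a *gap* of at least $(m-6)/5$ consecutive vertices that avoids these vertices and the tips. If $g$ is not identically zero on some gap, condition on all bits outside that gap. By (5) and Lemma 2.3, $\langle q,h\rangle=0$ with probability $O(2^{-m/10})$.

Now suppose that $g$ vanishes on every gap. We show that $\langle q,h\rangle\ne0$ for every choice of the bits. Deleting the poles and the gaps leaves $k+2$ components, called *zones*. Two contain a tip, and each of the others contains one $H_j-B$.

A *local solution* of a zone $Z$ is a function $\varphi$ on $Z$ and its neighbors that is harmonic on $Z$ and vanishes at the poles. By (2), $g$ also vanishes at the vertices next to each gap. Summation by parts thus gives

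$$\sum_{x\in Z}q(x)\varphi(x)=\sum_{x\in Z}g(x)\Delta\varphi(x)=0\tag{6}$$

for every local solution $\varphi$. We next describe these solutions. An outer charge acts on them, up to sign, as the value at a vertex or the drop along an edge. We call that vertex or edge its *place*.

In a zone with a tip, there is a local solution with values $1,3,8,21,\dots$ and drops $2,5,13,\dots$, starting at the tip. These are distinct positive Fibonacci numbers.

In the zone of $H_j$, every $T$-harmonic function with $\varphi(t_0)=0$ extends uniquely along the two rims. So the local solutions form a two-dimensional space. Let the *spine* be the sequence of rim vertices and terminals $t_1,t_2$ from the end of one gap to the start of the next.

A local solution that vanishes at two consecutive spine vertices is zero. This is clear for $t_1,t_2$. Otherwise, by (2) and symmetry, we may assume that it vanishes at $t_1$ and at the preceding vertex. Its restriction to $H_j$ is then harmonic outside $\{t_0,t_2\}$ and vanishes at $t_0,t_1$. Since $H_j-t_0$ is connected, the maximum principle gives $\varphi(t_2)=0$.

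It follows that a nonzero local solution of this zone cannot have zero value or drop at two different places. Indeed, let $W$ consist of the vertices strictly between the two places, where the nonterminals of $H_j$ are regarded as lying between $t_1$ and $t_2$. Every edge leaving $W$ has zero drop or ends at a zero of $\varphi$. Every component of $W$ has an edge of the second kind. By the maximum principle, $\varphi=0$ on $W$. Hence $\varphi$ vanishes at two consecutive spine vertices, and so is zero. Equivalently, outer charges at different places act on this zone as linearly independent functionals.

In particular, no single inner or outer charge annihilates all local solutions of its zone. Neither does a sum of two outer charges at different places of one zone. By (6), only two cases remain.

*Case 1: $q$ is a sum of two outer charges at the same place.* They come from the two spokes of a tip, and (6) forces them to cancel there. Thus $q=\pm(1_A-1_B)$ and $\langle q,h\rangle=\pm1$.

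*Case 2: $q$ is a sum of an inner and an outer charge in the zone of some $H_j$.* Let $\psi$ be harmonic on this zone, with $\psi(A)=1$ and $\psi=0$ on $H_j$. Then $\psi=-1$ at the two rim vertices next to $H_j$, and $\psi$ decreases strictly along both rims away from $H_j$. So every outer charge is nonzero on $\psi$, whereas every inner charge is zero on it. Since $h-\psi$ is a local solution, (6) gives $\langle q,h\rangle=\langle q,\psi\rangle\neq0$.

A union bound over the test charges completes the proof. ∎

**Lemma 3.2.** *There is a constant $C_1$ such that the following hold for all large $N$.*

1. $p_N\ge2^{N/2-O(1)}$.
2. *If $N\ge n+C_1\log N$, then $\beta_n\le8N^3p_N$.*
3. *If $N\ge n+n'+C_1\log N$, then $\beta_n\beta_{n'}\le8N^6p_N$.*

*Proof.* Choose $m=O(\log N)$ so that the probability in Lemma 3.1 is at least $1/2$. Start with zero, one, or two blocks, respectively. Adding a copy of $K_4$ increases (4) by nine, so we can adjust the parity. We then choose the rim lengths so that the order is exactly $N$.

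In Statement 1 there are $N/2-O(1)$ random bits, and they can be read from the c-net. In Statements 2 and 3, each given block is recovered by naming three of at most $N$ vertices. The bounds follow from Fact 1(3). ∎

Define $\gamma=\limsup_np_n^{1/n}$. Then $\gamma\ge\sqrt2$ by Lemma 3.2(1), and $\gamma<4$ by [6].

**Theorem 3.3.** *We have $p_n\le\gamma^nn^{O(1)}$ and $\beta_n\le\gamma^nn^{O(1)}$.*

*Proof.* Let $n_0=n$ be large, and let $n_{i+1}=2n_i+2+\lceil2C_1\log n_i\rceil\le3n_i$. By (3) and Lemma 3.2(3),

$$\log p_{n_{i+1}}\ge2\log p_{n_i}-O(\log n_i).$$

Since $\sum_i2^{-i}\log n_i=O(\log n)$, we obtain

$$n_i\le2^i(n+O(\log n)),\qquad\log p_{n_i}\ge2^i(\log p_n-O(\log n)).$$

Also $\log p_{n_i}\le(\log\gamma+o(1))n_i$. Dividing by $2^i$ and letting $i\to\infty$ proves the first bound. The second follows from Lemma 3.2(2) with $N=n+O(\log n)$. ∎

## 4. Splitting networks

In this section, $r$ is a sufficiently large integer. For a set $U$ of vertices of a graph $G$, let $a(U)$ be the number of edges of the induced subgraph $G[U]$. The *boundary* of $U$ consists of its vertices that have a neighbor outside $U$. Let $w(U)$ be the size of the boundary.

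We show that a small piece of a $3r$-perfect c-net can be completed to a block, at a cost that depends on its boundary.

**Lemma 4.1.** *There is an $m=O(\log r)$, depending only on $r$, with the following property. Let $G$ be a $3r$-perfect c-net, and let $U$ be a proper subset of its vertices with $3\le|U|\le r$. Then there is a block $H$ such that*

1. *$H$ has at least $|U|$ and at most $a(U)+12m\,w(U)$ edges; and*
2. *$G[U]$ can be recovered from $H$ and a list of at most $3w(U)$ vertices.*

*Proof.* For each component $K$ of $G-U$, let $X_K\subseteq U$ be its set of neighbors. By 3-connectivity, $|X_K|\ge3$. Contract $K$ to a vertex $z_K$, its *center*, and remove parallel edges.

The edges at the centers form a planar bipartite graph. If there are $c$ centers, then $3c\le\sum_K|X_K|\le2(c+w(U))$. Hence $c\le2w(U)$ and $\sum_K|X_K|\le6w(U)$.

Surround each $z_K$ by a cycle of $m|X_K|$ new vertices, called its rim. Divide the rim into *arcs* of $m$ vertices, one for each edge $z_Kx$ in cyclic order, and delete these edges. Give each vertex of the arc for $z_Kx$ one spoke, to $z_K$ or to $x$. The first eight spokes of each arc alternate between these two hubs, and the others are chosen independently and uniformly. Call the rim together with its spokes and hubs the *wheel* $W_K$. The resulting graph $H$ is planar.

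Statement 1 is immediate. For Statement 2, list the boundary and the centers. The new vertices form those components of $H$ minus the boundary that contain a center. It remains to choose the bits so that $H$ is a block.

*Connectivity.* Each wheel is 3-connected. This is clear if at most one of two deleted vertices is on the rim. If both are on the rim, every hub keeps a spoke, and the rest of the rim consists of at most two paths. If there are two, we must show that they share a hub. Otherwise one of them has no spoke to $z_K$, and so has a spoke to some $x\in X_K$. This path contains at most one of the four fixed neighbors of $x$, and at most two of those are deleted. So the other path is also adjacent to $x$, a contradiction.

Now delete two vertices from $H$. Any two remaining vertices of $U$ are joined in $G$ by a path that avoids the deleted vertices. Its passages through each $K$ can be rerouted through $W_K$. Every other remaining vertex is connected within its wheel to a remaining vertex of $X_K$. Thus $H$ is 3-connected for every choice of the bits.

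*Two kinds of bad events.* Let $q=\partial e\pm\partial f$ be a pair charge of $H$, where spokes are again named by their rim vertices.

- **E1.** For some arc, with hubs $x,z$, and some charge $q'=1_t-1_{t'}$, we have $\langle q',g_q\rangle=0$, $g_q(x)\ne g_q(z)$, and $g_{q'}(x)\ne g_{q'}(z)$.
- **E2.** At least one of $e,f$ lies in a wheel, and $g_q$ agrees on the two hubs of every arc.

Fix $q$, $q'$, and an arc. At least $(m-14)/7$ consecutive vertices of the arc have random spokes and avoid $t$, $t'$, and the ends of $e$ and $f$. Condition on all other bits. By Lemma 2.4, this instance of E1 has probability $O(2^{-m/56})$.

For E2, identify the two hubs of every arc. The resulting multigraph and the image of $q$ in it do not depend on the bits. If E2 occurs, then $g_q$ descends to the potential $\bar g$ of that image, which does not depend on the bits either.

Say that $e$ lies in $W_K$, and normalize $\bar g$ to vanish on the hubs of $W_K$. In one arc of $W_K$, choose at least $(m-14)/7$ consecutive vertices that have random spokes and avoid the ends of $e$ and $f$. We claim that $\bar g$ is not identically zero on them.

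Suppose that it is. Number the rim $y_1,\dots,y_L$ so that $y_1$ and $y_L$ are among the chosen vertices, and let $c_i=\bar g(y_i)$. Then $q(y_i)=3c_i-c_{i-1}-c_{i+1}$ cyclically, and $c_1=c_L=0$. Let $\tau=(1+\sqrt5)/2$. The sequence $\tau^{2i}$ satisfies (2), so

$$\sum_iq(y_i)\tau^{2i}=0.$$

But a spoke at $y_i$ contributes $\pm\tau^{2i}$ to this sum, and a rim edge $y_iy_{i+1}$ contributes $\pm\tau^{2i+1}$. The sum therefore consists of one signed power of $\tau$, or two with different exponents. It cannot vanish, which proves the claim.

Under E2, the equation $\Delta g_q(z_K)=q(z_K)$ reads $\sum_{y\sim z_K}\bar g(y)=-q(z_K)$. Condition on the bits outside the chosen vertices. By Lemma 2.3, this equation holds with probability $O(2^{-m/14})$.

The graph $H$ has $O(rm)$ vertices and edges, so there are $(rm)^{O(1)}$ instances of E1 and E2. For a suitable $m=O(\log r)$, some choice of the bits avoids all of them. Fix such a choice.

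*Visibility.* Choose terminals $T$ on a face of $H$, including both poles of $G$ if both lie in $U$. Suppose that a pair charge $q=\partial e\pm\partial f$ is not visible. The $T$-harmonic functions are spanned by the constants and the potentials of $1_t-1_{t'}$ for $t,t'\in T$. By the symmetry of $\Delta$, the potential $g_q$ is constant on $T$.

By Lemma 2.2(1), for every arc one of these spanning potentials takes different values at the two hubs. Since E1 fails, $g_q$ agrees on the hubs of every arc. Since E2 fails, $e$ and $f$ are edges of $G[U]$. Thus $g_q$ is harmonic on every rim, and hence constant on every wheel.

Extend $g_q$ from $U$ to $G$ by giving each $K$ the constant value on $W_K$. The extension satisfies $\Delta g=q$ in $G$. It is nonconstant only on edges of $G[U]$, of which there are at most $3r$. It is constant on the root, because the root either lies outside $G[U]$ or has both ends in $T$. This gives a patch of $G$ with at most $3r$ edges, a contradiction. ∎

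**Fact 3** (see [5] and [7]).

1. *The vertices of a $\nu$-vertex planar graph can be partitioned into $P,S,P'$ so that $|P|,|P'|\le2\nu/3$, $|S|\le3\sqrt\nu$, and no edge joins $P$ to $P'$.*
2. *There are $2^{O(\nu)}$ isomorphism classes of planar graphs with at most $\nu$ vertices.*

The following quantity measures how far the number of blocks falls short of $\gamma^j$ at sizes comparable to $r$:

$$D_r=\min\Bigl\{r,\ \min_{r/3\le j\le4r}\,(j\log\gamma-\log\beta_j)\Bigr\}.$$

By Theorem 3.3, $D_r\ge-O(\log r)$.

The recursive code in the next proof, and the accounting of its overhead, follow He, Kao, and Lu [4]. They also attach wheels, with fixed spokes, to preserve the connectivity of their pieces.

**Lemma 4.2.** *For $n>3r$, the logarithm of the number of $3r$-perfect c-nets with $n$ edges is at most*

$$n\log\gamma-\frac{n}{3r}\max\{D_r,0\}+O\Bigl(\frac{n\log r}{\sqrt r}\Bigr).$$

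*Proof.* Let $\mathcal F(a,w)$ be the set of isomorphism classes of graphs $G[U]$, where $G$ is any $3r$-perfect c-net and $U$ is a proper vertex subset with $r/3\le|U|\le r$, $a(U)=a$, and $w(U)=w$. Here $w\ge3$. We first show that

$$\log|\mathcal F(a,w)|\le a\log\gamma-D_r+O(w\log r).\tag{7}$$

If $12mw\le r$, the block given by Lemma 4.1 has $j$ edges, where $r/3\le j\le a+12mw\le4r$. For each such $j$ there are at most $\gamma^j\exp(-D_r)$ blocks, and there are $r^{O(w)}$ choices for $j$ and the list. This gives (7). If $12mw>r$, then $r=O(w\log r)$, and (7) follows from Fact 3(2) and $D_r\le r$.

Now let $G$ be a $3r$-perfect c-net with $n$ edges and $\nu$ vertices. Then $r<n/3\le\nu\le n$. Build a binary tree of vertex sets, with the whole vertex set at the top. If $|U|>r$, apply Fact 3(1) to $G[U]$ and give $U$ the children $P\cup S$ and $P'\cup S$. Each child has between $|U|/3$ and $3|U|/4$ vertices. Thus each leaf has between $r/3$ and $r$ vertices.

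Let $\Lambda$ be the total size of the leaves. For $i\ge0$, no two sets with sizes in $((4/3)^ir,(4/3)^{i+1}r]$ lie on the same branch. Their total size is therefore at most $\Lambda$. Summing over $i$ gives

$$\sum_{U\text{ internal}}\sqrt{|U|}=O\Bigl(\frac{\Lambda}{\sqrt r}\Bigr),\qquad\sum_{U\text{ internal}}\sqrt{|U|}\log|U|=O\Bigl(\frac{\Lambda\log r}{\sqrt r}\Bigr).\tag{8}$$

Since $\Lambda-\nu$ is the total size of the separators, it follows that $\Lambda=\nu+O(\nu/\sqrt r)$.

Every edge lies within some leaf, and a split duplicates at most $3|S|$ edges. A boundary vertex of a leaf must also belong to another leaf. Consequently,

$$\sum_{U\text{ leaf}}a(U)=n+O(n/\sqrt r),\qquad\sum_{U\text{ leaf}}w(U)\le2(\Lambda-\nu)=O(n/\sqrt r).\tag{9}$$

The number of leaves is at least $n/(3r)$ and is $O(n/r)$.

Encode the underlying graph of $G$ recursively, using one bit to tell leaves from internal sets.

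- For a leaf, write $a(U)$ and $w(U)$ in $O(\log r)$ bits. Then write the index of $G[U]$ in $\mathcal F(a(U),w(U))$.
- For an internal set, write the codes of its children. Then list the pairs of vertices to be identified in the two decoded graphs, using $O(\sqrt{|U|}\log|U|)$ bits.

The code determines the graph up to isomorphism. By (7), (8), and (9), its length multiplied by $\log2$ obeys the stated bound. When $D_r<0$, the terms $-D_r$ contribute only $O(nr^{-1}\log r)$. The factor $4n$ for the root and the embedding is absorbed in the error term. ∎

**Theorem 4.3.** *For all large $k$ and all $n>k$, the number of $k$-perfect c-nets with $n$ edges is at least $p_{n-1}$ and at most $\gamma^n\exp(O(nk^{-1/2}\log k))$.*

*Proof.* The c-net of a simple perfect squared rectangle is $k$-perfect, which gives the lower bound. For the upper bound, apply Lemma 4.2 with $r=\lfloor k/3\rfloor$. ∎

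**Theorem 4.4.** *For all large $n$,*

$$\gamma^n\exp(-O(\sqrt n\log n))\le p_n\le\gamma^nn^{O(1)}.$$

*Moreover, $\gamma$ is computable.*

*Proof.* The upper bound is Theorem 3.3. For the lower bound, first fix $r$. Lemma 4.2 bounds $\log p_{n-1}$. Divide this bound by $n$ and take the upper limit. By the definition of $\gamma$,

$$\max\{D_r,0\}=O(\sqrt r\log r).$$

For large $r$ this is less than $r$. Hence some $j$ with $r/3\le j\le4r$ satisfies

$$\log\beta_j\ge j\log\gamma-O(\sqrt r\log r).\tag{10}$$

Let $d(n)=n\log\gamma-\log p_n$, which is finite for large $n$ by Lemma 3.2(1). Given a large $n$, take $r=\lfloor n/8\rfloor$ and $j$ as in (10). Set

$$n'=n-j-1-\lceil C_1\log n\rceil.$$

Then $n/3\le n'\le24n/25$. By (3) and Lemma 3.2(3), $\beta_jp_{n'}\le32n^7p_n$. Together with (10), this gives

$$d(n)\le d(n')+O(\sqrt n\log n).$$

Iterating and summing the geometric series yields $d(n)=O(\sqrt n\log n)$.

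Every implied constant and threshold above can be computed using only $\sqrt2\le\gamma\le4$. Each $p_n$ can be computed by listing the c-nets with $n+1$ edges and solving rational linear systems. Since $p_n^{1/n}$ differs from $\gamma$ by $O(n^{-1/2}\log n)$, with a computable constant, $\gamma$ is computable. ∎

## 5. Concluding remarks

The rectangles built in Section 3 have no point at which four squares meet. Theorem 4.4 therefore holds with the same $\gamma$ when such points are forbidden.

We have not found the numerical value of $\gamma$. The algorithm of Theorem 4.4 is far too slow for that purpose, and the bound $\gamma\ge\sqrt2$ comes from a very restricted family. By Theorem 4.3, a classification of small patches would be one route to sharper estimates.

Two further questions remain. The first is whether $p_n/\gamma^n$ is bounded below by a power of $n$, and whether Tutte's exponent $-5/2$ is still the right one. The second is whether the number of simple perfect squared *squares* has a growth constant. Our constructions do not control the ratio of the sides, so they do not decide this.
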